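\documentclass[aps,amsmath,amssymb,onecolumn]{revtex4}

\usepackage{amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{On exotic objects made of several fluids: \\
A maximum principle for the mass and the compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare static spherical stars made of any number of perfect fluids, coupled only through gravity, with the stars made of each fluid alone. For arbitrary non-decreasing barotropic equations-of-state we prove, in full General Relativity, that every mixed star is dominated by a pure star of one of its constituents. The pure star is at least as massive and at least as compact, and its central pressure is no higher than that of the same fluid in the mixture. The largest mass and the largest compactness over all compositions are therefore exactly those of the pure stars. This determines both limits for objects made of condensed dark matter and extended Chaplygin dark energy, for all values of the parameters. It also shows that dark matter can lift a neutron star above its maximum mass only if the dark fluid can support the total mass by itself.
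\end{abstract}

\maketitle

\section{Introduction}

Most of the energy content of the Universe is attributed to dark matter (DM) and dark energy (DE). If these components have a pressure of their own, they may form compact objects. Stars made of Bose-Einstein condensed matter were studied in \cite{ChavanisHarko,LiHarkoCheng}, and stars made of a Chaplygin-like fluid in \cite{PRL,Pretel}. A dark fluid may also share a star with ordinary matter or with another dark fluid. When the components interact only through gravity, the object is described by the multi-fluid Tolman-Oppenheimer-Volkoff (TOV) equations \cite{Tolman,OV,Sandin,Leung,Kain}.

Sep\'ulveda and Panotopoulos \cite{SP} integrated these equations for a mixture of condensed DM and extended Chaplygin DE. They obtained masses, radii, factors of compactness and tidal Love numbers for three DE models and three central compositions, and they compared two-fluid objects with single-fluid ones. Such a survey leaves open what happens for other compositions, parameters and fluids. The most basic question is whether a mixture can be heavier, or more compact, than every star made of one of its ingredients.

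Numerical studies of particular models suggest that it cannot be heavier. In the examples of \cite{LiWangCheng,Liu} the maximum mass drops at intermediate DM fractions and rises again towards the pure dark star; see \cite{Jimenez} for a recent large survey, and \cite{Pitz} for ultra-compact mixed configurations. The closest analytical work is that of Goldman et al.\ \cite{Goldman}. From a Newtonian estimate for two uniform spheres of relativistic fermions, which they present as heuristic, they found that the limiting mass of the mixed star is that of the heavier pure star. An exact solution is available for two incompressible fluids \cite{Estrada}. The Buchdahl and causal limits \cite{Buchdahl,RR,Causal} can be applied to mixed stars, but they refer to an extremal equation-of-state (EoS) and not to the fluids actually present. To our knowledge no general comparison with the pure stars has been proved.

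In this article we prove such a comparison (Theorem \ref{main}). It holds for any number of fluids and for any arrangement of cores and halos. Phase transitions and self-bound matter are allowed, and neither stability nor causality is required. The EoSs need not be ordered, so that each fluid may be the stiffest one in a different range of pressures. The resulting limits on the mass and on the compactness are optimal.

The idea is to find two variables in which the structure equations are homogeneous of degree one and have a convexity property. In these variables the state of a mixed star is, at each value of the gravitational potential, a sum of rescaled states of pure stars. The other ingredients are classical: the enthalpy as independent variable \cite{Lindblom}, Buchdahl's estimate \cite{Buchdahl}, the Pr\"ufer angle of Sturm theory, and the distance-function method for invariant sets \cite{Bony,Brezis}.

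Section II contains the structure equations and the new variables. In section III we specify the EoSs, state and prove the result, and discuss its consequences. Section IV is a summary. Units are such that $G=c=1$, and the signature is $(-,+,+,+)$.

\section{Theoretical framework: Notation and setup}

\subsection{Hydrostatic equilibrium}

Consider $N$ separately conserved perfect fluids at rest in the metric
\begin{equation}
ds^2=-e^{\nu}dt^2+\frac{dr^2}{1-2m/r}+r^2d\Omega^2 .
\end{equation}
With $p=\sum_i p_i$ and $\rho=\sum_i\rho_i$, the TOV equations are
\begin{equation}\label{TOV}
m'=4\pi r^2\rho,\qquad p_i'=-(\rho_i+p_i)\frac{\nu'}{2},\qquad \frac{\nu'}{2}=\frac{m+4\pi r^3p}{r(r-2m)} .
\end{equation}
At the centre $m(0)=0$ and $p_i(0)=p_{ci}$. Fluids with $p_{ci}=0$ are absent and are discarded. Each fluid ends where its own pressure vanishes. A \emph{star} is a solution in which all fluids end at a finite radius. Its radius $R$ is that of the outermost fluid, its mass is $M=m(R)$, and its factor of compactness is $C=M/R$. A \emph{pure star} contains one fluid only.

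Fix a mixed star and label its spheres by the \emph{level}
\begin{equation}
h=\tfrac12\,[\nu(R)-\nu(r)],
\end{equation}
which decreases from $h_c$ at the centre to $0$ at the surface. Let $\delta_i\in[0,h_c)$ be the level at which fluid $i$ ends. If its EoS is $\rho_i(p_i)$, then (\ref{TOV}) gives
\begin{equation}\label{enthalpy}
\int_0^{p_i}\frac{dP}{\rho_i(P)+P}=h-\delta_i\qquad (h>\delta_i).
\end{equation}
This defines $p_i(h)$ and $\rho_i(h)$, which we set to zero for $h\le\delta_i$. The pressures are continuous, and $dp_i/dh=\rho_i+p_i$.

The mixed star therefore solves the one-fluid equations with the functions $p(h),\rho(h)$. The same equations with $p_i(h),\rho_i(h)$, and with the centre at a level $c\in(\delta_i,h_c]$, describe the pure configurations of fluid $i$ whose central pressure is at most $p_{ci}$. Their surface lies at the level $\delta_i$, and lower levels lie in their Schwarzschild exterior.

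\subsection{Additive variables}

In this subsection $p,\rho$ are either the total functions or those of one fluid. A dot denotes $-d/dh$, the derivative in the outward direction. Put $q=8\pi p$ and
\begin{equation}
\kappa=\sqrt{1-\frac{2m}{r}},\qquad \alpha=\frac{m+4\pi r^3p}{r\kappa},\qquad s=\sqrt{\alpha^2+r^2q}.
\end{equation}
These definitions imply
\begin{equation}\label{constraint}
\alpha+\kappa=\sqrt{1+s^2}.
\end{equation}
The \emph{state} of a sphere is the vector
\begin{equation}
Z=(w,x)=\left(\frac{s^2}{r^2},\frac{s}{r^2}\right).
\end{equation}
We shall use the following functions of the state and of $q$:
\begin{equation}\label{aux}
\phi=\frac1s=\frac xw,\qquad \gamma=\sqrt{1+\phi^2},\qquad Y=\frac{\alpha^2}{s^2}=1-\frac qw,\qquad b=\frac{\alpha}{r^2}=x\sqrt Y .
\end{equation}
At a given level, the pairs $(r,m)$ with $r>0$, $r>2m$ and $\alpha>0$ correspond one-to-one to the states in the domain $x>0$, $w>q$. The inverse map is $r=s/\sqrt w$, $\kappa=\sqrt{1+s^2}-s\sqrt Y$.

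From (\ref{TOV}) one finds
\begin{equation}\label{raw}
\dot r=\frac{r\kappa}{\alpha},\qquad
\dot\kappa=\frac{m/r-4\pi r^2\rho}{\alpha},\qquad
\dot\alpha=\frac{4\pi r^2\rho-m/r+r^2q}{\alpha}-\alpha .
\end{equation}
The density cancels in $\dot\alpha+\dot\kappa=(s^2-2\alpha^2)/\alpha$. Using (\ref{constraint}) and $\dot r/r=\gamma Y^{-1/2}-1$, we obtain
\begin{equation}\label{flow}
\frac{\dot s}{s}=\gamma\left(\frac{1}{\sqrt Y}-2\sqrt Y\right),\qquad
\frac{\dot w}{w}=2-4\gamma\sqrt Y,\qquad
\frac{\dot x}{x}=2-\gamma\left(\frac1{\sqrt Y}+2\sqrt Y\right).
\end{equation}
We write the last two equations as $\dot Z=F(Z,q)$. The function $F$ is smooth on the domain and homogeneous of degree one in $(Z,q)$. The matter enters only through the continuous function $q(h)$. Solutions are thus unique and depend continuously on their data, also across density jumps.

In terms of the mean density $\bar\rho=3m/(4\pi r^3)$, the definitions and (\ref{raw}) also give
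\begin{equation}\label{beq}
w-q=b^2r^2,\qquad
b^2=16\pi^2\left(\frac{\bar\rho}{3}+p\right)^2+\frac{8\pi}{3}\bar\rho\,(w-q),\qquad
\frac{\dot b}{b}=-1-\frac{4\pi(\bar\rho-\rho)}{w-q}.
\end{equation}
Finally, on the surface of a star of mass $M$ and outside it,
\begin{equation}\label{vacuum}
Y=1,\qquad b=x,\qquad s=\frac{M/r}{\sqrt{1-2M/r}} .
\end{equation}

\section{Equations-of-state and analytical results}

\subsection{Equations-of-state}

We call an EoS $\rho_i(P)$, $P>0$, \emph{admissible} if
\begin{enumerate}
\item it is positive and non-decreasing;
\item it is piecewise Lipschitz on compact subsets of $(0,\infty)$, jumps being allowed;
\item the integral in (\ref{enthalpy}) converges at $P=0$.
\end{enumerate}
The last condition is necessary for the fluid to have a surface. The surface density may be positive. For an admissible EoS the function $\rho(h)$ is Lipschitz just below any central level. The usual contraction argument then gives a unique solution with a regular centre at that level (see \cite{RS} for the smooth case), which we call the \emph{regular solution}.

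The fluids of \cite{SP} are condensed DM and the extended Chaplygin gas,
\begin{equation}\label{model}
p_M=K\rho_M^2,\qquad p_E=A^2\rho_E-\frac{B^2}{\rho_E},
\end{equation}
with central composition $f=p_{cM}/(p_{cM}+p_{cE})$. Both are admissible for all positive $K,A,B$. So are Fermi gases, polytropes, bag models and the usual nuclear EoSs.

\subsection{The maximum principle}

\begin{theorem}\label{main}
Consider a star of mass $M$ and compactness $C$, made of finitely many fluids with admissible EoSs and central pressures $p_{ci}$. Then one of these fluids, say $j$, forms a pure star with central pressure at most $p_{cj}$ whose mass and compactness satisfy
\begin{equation}
M_j\ge M,\qquad C_j\ge C .
\end{equation}
If all the fluids end at the same radius $R$, the pure star can be chosen with $C_j=C$ and radius $R_j\ge R$.
\end{theorem}

Let $M_i^{\max}$ and $C_i^{\max}$ be the suprema over the pure stars of fluid $i$. Since pure stars are special cases of mixed ones, the theorem gives the equalities
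\begin{equation}\label{sup}
\sup M=\max_i M_i^{\max},\qquad \sup C=\max_i C_i^{\max},
\end{equation}
where the suprema on the left run over all stars with $p_{ci}\ge0$.

The proof takes the next three subsections. We first attach to each fluid a region $\K_i(h)$ of the state plane, built from its pure configurations. We then prove a convexity property of $F$, and use it to show that the state of the mixed star stays in the sum of these regions.

\subsection{Single-fluid objects}

Let $p(h),\rho(h)$ be the functions of one fluid or the total ones, and let $\delta$ be their surface level. For $c\in(\delta,h_c]$, denote by $Z(h,c)$ the regular solution with central level $c$. We continue it outwards, into the vacuum if necessary, as long as $h\ge0$ and $r$ is finite. Let $\D$ be the set of pairs $(h,c)$, with $h<c$, at which it is defined. We do not assume that all these solutions have a surface at finite radius.

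\begin{lemma}\label{regular}
\begin{enumerate}
\item[(a)] On $\D$ one has $s<\sqrt8$ and $|2Y-1|\le2\phi$.
\item[(b)] Let solutions start at levels $h_n\le h_c$, with $h_n\to c>\delta$, either from a regular centre or from states with $r_n\to0$ and $m_n/r_n\to0$. If $(h,c)\in\D$, they reach the level $h$ for large $n$, and converge there to $Z(h,c)$.
\item[(c)] $Z$ is continuous and $w$ is bounded on $\D$. The function $s(h,c)$, extended by zero outside $\D$, is continuous on the triangle $0\le h\le c\le h_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The density does not increase outwards. Hence $\bar\rho\ge\rho$, and by (\ref{beq}) neither $\bar\rho$ nor $e^{-h}b$ increases outwards. Integrating $d(e^{-h})/dr=e^{-h}br/\kappa$ from the centre, as in \cite{Buchdahl}, gives
\[
e^{-h}>e^{-h}b\int_0^r\frac{\tilde r\,d\tilde r}{\sqrt{1-(1-\kappa^2)\tilde r^2/r^2}}=\frac{e^{-h}\alpha}{1+\kappa}.
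\]
Thus $\alpha<1+\kappa$. Together with $\kappa\le1$ and (\ref{constraint}), this gives $\sqrt{1+s^2}<3$ and
\begin{equation}\label{alphabounds}
\sqrt{1+s^2}-1\le\alpha<\tfrac12\left(1+\sqrt{1+s^2}\right).
\end{equation}
The inequality $|2Y-1|\le2/s$ is trivial for $s\le2$. For $s>2$ it follows from (\ref{alphabounds}), because
\[
s^2-2s\le2(s-1)^2\le2\alpha^2\le s^2+2\le s^2+2s .
\]

(b) Use $r$ as independent variable. On an interval $[r_n,r_*]$, with $r_*$ small and independent of $n$, we have $m-m_n=O(r^3)$ and $dh/dr=O(r+|m_n|/r^2)$ uniformly in $n$. By the Arzel\`a-Ascoli theorem every subsequence has a further subsequence converging locally uniformly on $(0,r_*]$. The limit has $m=O(r^3)$ and $h=c+O(r^2)$. Its level decreases strictly, since $\rho$ is bounded below there. The densities therefore converge almost everywhere, and the limit solves the integrated TOV equations. By uniqueness it is the regular solution. Beyond $r_*$ we use continuous dependence for (\ref{flow}).

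(c) The function $w$ is bounded because it starts from $q(c)$ and $\dot w\le2w$. By (\ref{alphabounds}), a positive lower bound on $s$ gives one on $Y$. Away from the centre, and on levels bounded away from $\delta$ from above, both $w>q$ and $s=r\sqrt w$ have positive lower bounds. The state then stays in a compact part of the domain, so $(h,c)\in\D$ whenever $\delta<h<c$. By (b) and continuous dependence, $\D$ is relatively open in the triangle and $Z$ is continuous on it.

It remains to show that if $(h_n,c_n)\to(h,c)$ and $s(h_n,c_n)\ge s_0>0$, then $(h,c)\in\D$. Write $s=\sinh\chi$. Equations (\ref{flow}) and (\ref{alphabounds}) give $\dot\chi\le\coth(\chi/2)$, so $e^{h/2}\cosh(\chi/2)$ does not increase outwards. In vacuum $\dot\chi=-1$. Hence there is a level $h'$, with $\max(h,\delta)<h'<c$, such that $s(\cdot,c_n)$ has a uniform positive lower bound on $[h_n,h']$ for large $n$. At the level $h'$ the states converge to $Z(h',c)$. On $[h_n,h']$ the quantities $s$, $1/s$, $1/Y$ and $\dot w/w$ are uniformly bounded. The trajectories thus stay in a compact part of the domain, and their limit reaches the level $h$.
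\end{proof}

From now on a subscript $i$ marks the regular solutions of fluid $i$, as in $Z_i(h,c)$, $s_i(h,c)$ and $\D_i$.

We need a rule of Sturm type. In the variables $(s,w)$ the domain is convex, and (\ref{flow}) gives $\partial\dot s/\partial w\le0\le\partial\dot w/\partial s$. By the mean value theorem, the difference of two solutions with the same $q(h)$ obeys
\[
\Delta\dot s=a_{11}\Delta s-a_{12}\Delta w,\qquad \Delta\dot w=a_{21}\Delta s+a_{22}\Delta w,
\]
with continuous coefficients and $a_{12},a_{21}\ge0$. For distinct solutions, a continuous polar angle $\Theta$ of $(\Delta s,\Delta w)$ then satisfies $\dot\Theta\ge(a_{22}-a_{11})\sin\Theta\cos\Theta$. Consequently, for every integer $\ell$,
\begin{equation}\label{rule}
\text{each of the inequalities }\ \Theta\ge \ell\pi/2\ \text{ and }\ \Theta>\ell\pi/2\ \text{ is preserved outwards.}
\end{equation}
To compare a solution $(s(h),w(h))$ for fluid $i$ with all the regular ones at once, we use the vector
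\begin{equation}\label{V}
V(h,c)=\Big(s(h)-s_i(h,c),\ \ s_i(h,c)\,[w(h)-w_i(h,c)]\Big),
\end{equation}
with $V=(s(h),0)$ outside $\D_i$. It is continuous by Lemma \ref{regular}(c). On $\D_i$ its components have the signs of $\Delta s$ and $\Delta w$, so (\ref{rule}) applies to its angle there.

Call $Z_i(h,c_*)$ a \emph{lowest state} if it has the smallest $w$ among the states $Z_i(h,c)$ with the same $h$ and the same $s$. By Lemma \ref{regular}(c), there is one for each positive value taken by $s_i(h,\cdot)$. It also has the smallest $b$, since $b$ increases with $w$ at fixed $s$ and $q$.

\begin{lemma}\label{lowest}
Let $Z_i(h_0,c_*)$ be a lowest state and let $h_0\le c<c_*$. Then $s_i(h_0,c)<s_i(h_0,c_*)$. If $(h_0,c)\in\D_i$, then also $b_i(h_0,c)<b_i(h_0,c_*)$.
\end{lemma}

\begin{proof}
Take the solution $Z_i(\cdot,c_*)$ in (\ref{V}), on the convex set $h_0\le h\le c<c_*$. Regular solutions with different central levels cannot meet, so $V\ne0$. Hence $V$ has a continuous angle $\Theta$ which vanishes on the diagonal $h=c$.

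If $c\le\delta_i$, then $\Theta=0$ for all $h$. If $c>\delta_i$, then $0<\Theta<\pi/2$ just below $h=c$, because $s_i(h,c)\to0$ and $w_i(h,c)\to q_i(c)<w_i(c,c_*)$. By (\ref{rule}), $\Theta$ stays positive as long as $(h,c)\in\D_i$, and it is constant afterwards. Thus $\Theta\ge0$ everywhere.

The value $\Theta(h_0,c)=\pi/2$ would give a state with the same $s$ and a smaller $w$ than the lowest one. Since $\Theta(h_0,h_0)=0$, it follows that $0\le\Theta(h_0,c)<\pi/2$. This proves the first claim.

Now let $(h_0,c)\in\D_i$, and label the solutions with central levels $c$ and $c_*$ by $1$ and $2$. By (\ref{rule}), $0<\Theta(h,c)<\pi/2$ for $h_0\le h<c$, so $w_2>w_1$ at all these levels. Since $b=4\pi(\bar\rho/3+p)/\kappa$, we have $b_2>b_1$ near the centre of solution 1. Suppose that, moving outwards, we meet a first level with $b_2=b_1$. The second equation in (\ref{beq}) forces $\bar\rho_2<\bar\rho_1$ there. Near that level we then have $0\le\bar\rho_2-\rho<\bar\rho_1-\rho$, and the third equation shows that $b_2/b_1$ increases strictly outwards. It cannot therefore reach the value $1$ from above.
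\end{proof}

For $0\le h<h_c$, let $\K_i(h)$ consist of all states with $x>0$ and $w>q_i(h)$ such that
\begin{equation}\label{Kdef}
s\le s_i(h,c)\quad\text{and}\quad b\ge b_i(h,c)\qquad\text{for some $c$ with }(h,c)\in\D_i .
\end{equation}
Here $b$ is computed with $q=q_i(h)$. If $h\le\delta_i$, we also include in $\K_i(h)$ the ray $\{w=0,\ x\ge0\}$. In either case the set is non-empty.

\begin{lemma}\label{region}
\begin{enumerate}
\item[(a)] The points of $\K_i(h)$ with $w>0$ are exactly the multiples $\lambda Z_i(h,c_*)$ of lowest states with $\lambda\ge1$.
\item[(b)] If $Z_n\in\K_i(h_n)$ and $(h_n,Z_n)\to(h,Z)$ with $h<h_c$, then $Z\in\K_i(h)$.
\item[(c)] A solution of $\dot Z=F(Z,q_i)$ which starts in $\K_i(h_0)$, with $w>0$ and $h_0>0$, lies in $\K_i(h)$ for all $h<h_0$ close enough to $h_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Multiplication by $\lambda\ge1$ preserves $s$ and does not lower $b$, so these multiples belong to $\K_i(h)$. Conversely, let a state satisfy (\ref{Kdef}). We may take $Z_i(h,c)$ to be a lowest state. Since $s_i(h,h)=0$, there is $c'\le c$ with $s_i(h,c')=s$, and Lemma \ref{lowest} gives $b_i(h,c')\le b$. The lowest state with this value of $s$ therefore has a value of $w$ no larger than that of the given state.

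(b) If the limit has $w=0$, then $q_i(h)=0$ and $Z$ lies on the added ray. Otherwise the values $s_i(h_n,c_n)$ in (\ref{Kdef}) have a positive lower bound. By Lemma \ref{regular}(c), a subsequence of $(h_n,c_n)$ converges in $\D_i$, and (\ref{Kdef}) passes to the limit. In particular $b>0$, so $x>0$ and $w>q_i(h)$.

(c) Write $Z(h_0)=\lambda Z_i(h_0,c_*)$ as in (a). The case $\lambda=1$ is clear, so let $\lambda>1$. Choose $h_1<h_0$ such that $Z$ and $Z_i(\cdot,c_*)$ both reach the level $h_1$, and consider (\ref{V}) on the convex set $h_1\le h\le h_0$, $h\le c\le c_*$.

A zero of $V$ would make $Z$ coincide with a regular solution $Z_i(\cdot,c)$. For $c\le h_0$ this contradicts $s(c)>0$, and for $c>h_0$ it contradicts Lemma \ref{lowest} or $\lambda>1$. So $V$ has a continuous angle $\Theta$ vanishing on the diagonal.

At the level $h_0$ the first component of $V$ is positive for $c<c_*$, by Lemma \ref{lowest}. Hence $\Theta(h_0,c_*)=\pi/2$, and (\ref{rule}) gives $\Theta(h,c_*)\ge\pi/2$ for $h_1\le h\le h_0$. As $\Theta(h,h)=0$, some $c$ has $\Theta(h,c)=\pi/2$. This means $s(h)=s_i(h,c)$ and $w(h)>w_i(h,c)$, so $Z(h)\in\K_i(h)$.
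\end{proof}

\subsection{Convexity of the structure equations}

For a real number $\sigma$, equations (\ref{flow}) give $\sigma\dot w-\dot x=w\,E_\sigma(\phi,Y)$, where
\begin{equation}\label{E}
E_\sigma(\phi,Y)=2(\sigma-\phi)+\phi\gamma\left(\frac1{\sqrt Y}+2\sqrt Y\right)-4\sigma\gamma\sqrt Y .
\end{equation}
Let $\mathcal A_\sigma$ be the set of points with $\phi>0$ and $0<Y\le1$ that satisfy
\begin{gather}
\sigma\le\phi,\qquad 2\sigma Y+\phi(1-Y)\ge0, \label{A1}\\
1-2Y\le2\phi,\qquad\text{and, if }\sigma<\tfrac13,\quad 2Y-1\le2\phi . \label{A2}
\end{gather}

\begin{lemma}\label{convex}
The set $\mathcal A_\sigma$ is convex, and $E_\sigma$ is convex on it.
\end{lemma}

\begin{proof}
The only non-linear condition is the second one in (\ref{A1}). It is automatic for $\sigma\ge0$. For $\sigma<0$ it reads $Y<1$ and $\phi\ge2|\sigma|Y/(1-Y)$, which defines a convex set.

Put $\theta=1/\gamma^2\in(0,1)$ and $\eta=\sigma Y/\phi$. Then (\ref{A1}) says that $-(1-Y)/2\le\eta\le Y$. Differentiation of (\ref{E}) gives
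\[
\frac{\partial^2E_\sigma}{\partial\phi^2}=\frac{\phi H_{11}}{\gamma Y^{1/2}},\qquad
\frac{\partial^2E_\sigma}{\partial\phi\,\partial Y}=-\frac{\gamma H_{12}}{2Y^{3/2}},\qquad
\frac{\partial^2E_\sigma}{\partial Y^2}=\frac{\gamma\phi H_{22}}{4Y^{5/2}},
\]
where
\[
H_{11}=(2+\theta)(1+2Y)-4\eta\theta,\qquad
H_{12}=(2-\theta)(1-2Y)+4\eta(1-\theta),\qquad
H_{22}=3-2Y+4\eta .
\]
Since $\phi^2/\gamma^2=1-\theta$, the Hessian is positive semi-definite if and only if
\[
\mathcal H=\begin{pmatrix}(1-\theta)H_{11}&H_{12}\\ H_{12}&H_{22}\end{pmatrix}
\]
is positive semi-definite. Note that $H_{22}\ge1$ on the whole range of $\eta$.

Suppose first that $|2Y-1|\le2\phi$. As $\mathcal H$ is affine in $\eta$, it suffices to check its determinant at the two ends of the range:
\begin{align*}
\eta=-\tfrac12(1-Y):&\qquad \det\mathcal H=J\equiv2+\theta-4\theta^2+4Y(1-Y),\\
\eta=Y:&\qquad \det\mathcal H=J+12(1-\theta)Y(1+Y).
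\end{align*}
If $\theta\le4/5$, then $J\ge2+\theta-4\theta^2>0$. If $\theta>4/5$, we use $4Y(1-Y)\ge1-4\phi^2=5-4/\theta$ to get
\[
J\ge\frac{(1-\theta)(4\theta^2+3\theta-4)}{\theta}>0 .
\]

The remaining case is $\sigma\ge1/3$ and $2Y-1>2\phi$. Here $1/3\le\phi<1/2$ and $Y>5/6$, so that $4/5<\theta\le9/10$ and $1/2<\eta\le Y$. It follows that
\[
H_{11}\ge2+\theta+2Y(2-\theta)\ge4,\qquad H_{22}\ge3,\qquad -\theta\le H_{12}\le4(1-\theta).
\]
Thus $|H_{12}|<1$ and $\det\mathcal H>6/5-1>0$.
\end{proof}

\subsection{Multi-fluid objects}

Let $\K(h)$ be the set of all sums $U_1+\dots+U_N$ with $U_i\in\K_i(h)$. The summands lie in the closed positive quadrant, so they are bounded whenever the sum is. Hence $\K$ inherits the closure property of Lemma \ref{region}(b).

\begin{theorem}\label{sum}
The state of the mixed star satisfies $Z(h)\in\K(h)$ for all $0\le h<h_c$.
\end{theorem}

\begin{proof}
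Let $Z$ be any solution of $\dot Z=F(Z,q)$, with $q=\sum_iq_i$, on an interval $[0,h_0]$ with $h_0<h_c$. Assume that $Z(h_0)\in\K(h_0)$. In steps 1--3 we show that the Euclidean distance $d(h)$ from $Z(h)$ to $\K(h)$ vanishes identically. In step 4 we apply this to the star. Fix $d_0>0$ such that the closed $d_0$-neighbourhood of $Z(h)$ lies in the domain at each level, and let $L$ be a Lipschitz constant for $F$ on these neighbourhoods.

\emph{Step 1: the nearest point.} Consider a level $h>0$ with $0<d<d_0$. Let $\bar Z=\sum_iU_i$ be a point of $\K(h)$ nearest to $Z$, and put $n=(n_w,n_x)=Z-\bar Z$. In steps 1 and 2 we write $U_i=(w_i,x_i)$, and $\phi_i,Y_i$ denote the quantities (\ref{aux}) computed from $U_i$ and $q_i$. By minimality, $n\cdot v\le0$ whenever $U_i$ can be moved within $\K_i(h)$ with initial velocity $v$.

Let $I$ be the set of indices with $w_i>0$. It is non-empty because $\bar Z$ lies in the domain. For $i\in I$, definition (\ref{Kdef}) allows us to scale $U_i$ up, and also to lower $w$ at constant $b$, which lowers $s$. The two velocities are
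\[
v_1=(w_i,x_i),\qquad v_2=\left(-w_i,\ x_i\,\frac{1-Y_i}{2Y_i}\right).
\]
Their sum is a positive multiple of $(0,1)$, so $n_x\le0$. If $n_x$ vanished, the two inequalities would force $n=0$. Hence $n=|n_x|(\sigma,-1)$ for some $\sigma$, and the inequalities $n\cdot v_1\le0$ and $n\cdot v_2\le0$ are exactly (\ref{A1}) for $(\phi_i,Y_i)$.

By Lemma \ref{region}(a), $U_i$ is $\lambda_i\ge1$ times the state of a regular solution. Scaling up preserves $\phi$ and does not lower $Y$, so Lemma \ref{regular}(a) gives $1-2Y_i\le2\phi_i$. If $\lambda_i>1$, the velocity $-v_1$ is allowed too, and then $\sigma=\phi_i>1/\sqrt8>1/3$. For $\sigma<1/3$ we must therefore have $\lambda_i=1$, and Lemma \ref{regular}(a) gives $2Y_i-1\le2\phi_i$. This proves (\ref{A2}), so $(\phi_i,Y_i)\in\mathcal A_\sigma$ for all $i\in I$.

For $i\notin I$ we have $q_i=0$ and $U_i=(0,x_i)$. If $x_i$ were positive, the velocity $(0,-1)$ would be allowed, contradicting $n_x<0$. Thus $U_i=0$.

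\emph{Step 2: growth of the distance.} With the weights $\omega_i=w_i/\bar w$, the quantities (\ref{aux}) computed from $\bar Z$ and $q$ are
\[
\bar\phi=\sum_{i\in I}\omega_i\phi_i,\qquad \bar Y=\sum_{i\in I}\omega_iY_i .
\]
Lemma \ref{convex} and Jensen's inequality give $\bar wE_\sigma(\bar\phi,\bar Y)\le\sum_{i\in I}w_iE_\sigma(\phi_i,Y_i)$, that is,
\begin{equation}\label{jensen}
n\cdot F(\bar Z,q)\le\sum_{i\in I}n\cdot F(U_i,q_i).
\end{equation}
Evolve each $U_i$, $i\in I$, outwards with the equations of its own fluid, and keep the others fixed. By Lemma \ref{region}(c) the sum remains in $\K$ over a short interval. The upper Dini derivative of $d$ in the outward direction therefore obeys
\begin{equation}\label{dini}
D^+d\le\frac{n}{|n|}\cdot\Big[F(Z,q)-\sum_{i\in I}F(U_i,q_i)\Big]
\le\frac{n}{|n|}\cdot\big[F(Z,q)-F(\bar Z,q)\big]\le L\,d .
\end{equation}

\emph{Step 3: the distance vanishes.} By the closure property, $d$ is lower semi-continuous. Evolving the summands of a nearest point, as in step 2, shows that $d$ is also upper semi-continuous in the outward direction, including where it vanishes.

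Suppose that $d>0$ at some level, and let $h_1$ be the nearest higher level at which $d=0$. Then $0<d<d_0$ on an interval $[h_2,h_1)$, and $d\to0$ as $h\uparrow h_1$. On this interval $e^{Lh}d$ is lower semi-continuous, and by (\ref{dini}) its outward Dini derivative is non-positive. It therefore does not increase outwards. This gives $d(h_2)=0$, a contradiction.

\emph{Step 4: the centre.} Take levels $h_n\uparrow h_c$ above all the $\delta_i$, and start a solution of the total system at the level $h_n$ from the point $\sum_iZ_i(h_n,h_c)\in\K(h_n)$. These initial states have $w\to q(h_c)>0$ and $s\le\max_is_i(h_n,h_c)\to0$. Hence $r_n\to0$ and $\kappa_n\to1$, that is, $m_n/r_n\to0$. By Lemma \ref{regular}(b) the solutions reach $h=0$ for large $n$, and they converge to the mixed star at every level $h<h_c$. They lie in the closed set $\K(h)$ by steps 1--3, and so does their limit.
\end{proof}

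\begin{proof}[Proof of Theorem \ref{main}]
At the level $h=0$ all pressures vanish, so $b=x$ for every fluid and for the mixture. By Theorem \ref{sum}, the surface state is $Z(0)=(w,x)=\sum_iU_i$, with $U_i=(w_i,x_i)\in\K_i(0)$. Among the indices with $w_i>0$, choose $j$ with the largest ratio $w_j/x_j$. Then
\[
s=\frac wx\le\frac{w_j}{x_j},\qquad b=x\ge x_j .
\]
By (\ref{Kdef}), $Z(0)$ itself belongs to $\K_j(0)$. Lemma \ref{region}(a) now gives $Z(0)=\lambda Z_j(0,c)$ with $\lambda\ge1$ and $c\le h_c$.

The solution $Z_j(\cdot,c)$ reaches the level $0\le\delta_j$ at a finite radius $r$. It is thus a pure star with radius $R_j\le r$ and central pressure $p_j(c)\le p_{cj}$. The two states have the same $s$, so $M_j/r=C$ by (\ref{vacuum}). Comparing the values of $w=s^2/r^2$ gives $r=\sqrt\lambda\,R$. Therefore $M_j=\sqrt\lambda\,M\ge M$ and $C_j=M_j/R_j\ge C$. If all fluids end at $R$, then $\delta_j=0$ and $R_j=r$, which proves the last statement.
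\end{proof}

\subsection{Discussion of the results}

\emph{Dark matter and dark energy.} The TOV equations are invariant when lengths and masses are multiplied by a constant and pressures and densities are divided by its square. For the fluids (\ref{model}) the pure maximum masses thus have the form $\mu_M\sqrt K$ and $\mu_E(A)/\sqrt B$, while $C_M^{\max}$ and $C_E^{\max}(A)$ do not depend on $K$ or $B$. Equation (\ref{sup}) becomes
\begin{equation}\label{modelsup}
\sup M=\max\left\{\mu_M\sqrt K,\ \frac{\mu_E(A)}{\sqrt B}\right\},\qquad
\sup C=\max\left\{C_M^{\max},\ C_E^{\max}(A)\right\},
\end{equation}
where the suprema run over all central pressures and all $f\in[0,1]$.

The constants are read off the single-fluid curves. Published numerical work gives $\mu_M\simeq0.2$ \cite{ChavanisHarko}, and DE curves can be found in \cite{PRL,Pretel}. The mass limit is set by the DM exactly when $KB\ge\mu_E^2/\mu_M^2$. In \cite{SP} the Buchdahl inequality $C<4/9$ was checked on nine sequences. Equation (\ref{modelsup}) replaces it by the optimal limit, and shows that this limit is independent of $K$ and $B$.

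The surface condition of \cite{SP} is written for the total pressure. It could also be read as letting $p_E$ become negative, up to a surface where $p_M=-p_E=p_0>0$. This requires a contact force between the fluids, and (\ref{modelsup}) is not claimed for such objects. Theorem \ref{main} does apply to them with the shifted fluids $(p_M-p_0,\rho_M+p_0)$ and $(p_E+p_0,\rho_E-p_0)$, which solve the same equations (\ref{TOV}).

\emph{Admixed neutron stars.} Suppose that a non-rotating star made of nuclear matter and one dark fluid has a total mass $M$ above the maximum allowed by the nuclear EoS. By (\ref{sup}), the dark fluid alone must have a maximum mass of at least $M$, whatever the DM fraction and the size of the halo. If the dark EoS is a rescaled copy of the nuclear one, this proves the limit suggested in \cite{Goldman}.

For free spin-$1/2$ fermions of mass $m_\chi$, the pure maximum is $0.71\,(m_N/m_\chi)^2M_\odot$, where $m_N$ is the neutron mass \cite{OV}. Hence
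\begin{equation}
m_\chi\le m_N\sqrt{\frac{0.71\,M_\odot}{M}}\simeq0.50\ \mathrm{GeV}\,\sqrt{\frac{2.5\,M_\odot}{M}}
\end{equation}
for every admissible nuclear EoS whose maximum mass is below $M$. The reference value $2.5\,M_\odot$ is the lower end of the mass range of the secondary of GW190814 \cite{GW190814}.

\emph{Ultra-compact objects.} If no pure star reaches $C=1/3$, no mixture does, so mixing alone cannot produce an exterior photon sphere. Here $C$ refers to the outer radius. The theorem does not bound the ratio of the total mass to the radius of an inner fluid, which is also used in the literature \cite{Jimenez}.

\emph{Tidal Love numbers.} Our theorems do not bound the Love number $k$. In the examples of \cite{SP}, $k$ lies between the two pure values at the same compactness. A standard weak-field calculation, valid to leading order in $C$, indicates that this ordering does not extend to all compositions. A very small DE core acts as a point mass, and the DM halo around it has $\rho_M\propto r^{-1}\sin[\xi(1-r/R)]$, where $\xi=R\sqrt{2\pi/K}$ can take any value in $(0,\pi)$. The tidal perturbation is the spherical Bessel function $j_2(\xi r/R)$. With $y_R=\xi j_2'(\xi)/j_2(\xi)$ one finds
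\begin{equation}
k=\frac{2-y_R}{2(3+y_R)}=\frac{j_3(\xi)}{2j_1(\xi)} .
\end{equation}
For small $\xi$ this is about $\xi^2/70$, far below the pure DM value $(15-\pi^2)/(2\pi^2)$ reached at $\xi=\pi$.

\section{Summary and conclusions}

We have proved that a static spherical star made of gravitationally coupled barotropic fluids is never heavier or more compact than a suitable pure star of one of its constituents. One pure star provides both bounds, and its central pressure is no higher than that of the same fluid in the mixture. The proof rests on a stronger statement: at every level, the state of the mixed star lies in the sum of regions determined by the pure configurations. The limiting mass and compactness of an $N$-parameter family of stars can therefore be read off $N$ single-fluid curves. For condensed dark matter and extended Chaplygin dark energy they are given by (\ref{modelsup}), for all values of the parameters. Rotation, anisotropic stresses and direct couplings between the fluids are outside the scope of the proof, and we have not obtained a corresponding bound for the tidal deformability.

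\end{document}
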